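# Entanglement of the Weakly Monitored Ising Chain and the Exact Balance of Gain and Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Ising chain monitored by quantum jumps show a logarithmic entanglement entropy at weak monitoring, which has been attributed to the no-click evolution. This work determines that logarithm exactly. We derive a microscopic gain and loss equation for the generating function of the entanglement spectrum, prove that it closes at small monitoring rate $\gamma$, and solve it. For intervals of length $\gamma^{-1}\ll\ell\le\gamma^{-1-a}$, with $a>0$ small, the steady-state entropy is asymptotic to $(\pi v/6\gamma)\ln\gamma\ell$, on average and on typical trajectories. The velocity $v$ is explicit, is positive for every nonzero transverse field, and has a cusp at the critical field. The entanglement energies have uniform density. Quantum jumps are therefore not a weak perturbation of the no-click dynamics. The proof uses no replicas and is uniform in the length of the chain.

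## I. Introduction

Measurements compete with unitary dynamics and can change how entanglement scales along quantum trajectories [1,2]. In the quantum jump (QJ) protocol, random clicks interrupt a non-Hermitian evolution. The trajectory without clicks is often solvable, and one would like to know how much it says about typical trajectories.

Le Gal, Turkeshi and Schirò [3] addressed this question by sampling the entanglement gained and lost along simulated trajectories. They described the steady state as a balance of the two rates, and asked whether such a description can be derived microscopically in some limit. For the Ising chain they found a logarithmic entropy at weak monitoring, and argued that the jumps only weakly renormalize the no-click dynamics solved in Ref. [4]. The logarithm also appears at large fields, where the no-click state obeys an area law [3,5].

Analytical work relies on replica sigma models [6,7]. These have since been derived for the QJ Ising chain [8] and for other monitored superconducting chains [9,10]. They predict a logarithm with slope of order $1/\gamma$ beyond the mean free path, followed by $\ln^2\ell$ growth on exponentially large scales. They involve a replica limit and a gradient expansion whose errors are not bounded. To our knowledge, the logarithm has not been proved for the Ising chain.

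In this work we prove that, for coupling $J$ and field $h$,

$$
S(\ell)\sim\frac{\pi v}{6\gamma}\ln(\gamma\ell),\qquad
v=\begin{cases}2h,&0<h\le J,\\[2pt] \dfrac{2hJ}{\sqrt{2h^2-J^2}},&h\ge J.\end{cases}\tag{1}
$$

The result holds up to lengths that exceed the mean free path by a small power of $1/\gamma$. It does not decide the behavior as $\ell\to\infty$ at fixed $\gamma$.

Several ideas are borrowed. The balance of gain and loss is the viewpoint of Ref. [3]. Our generating function is a counting statistics [11], in the Majorana form used in Ref. [10], where the sigma-model saddle point makes it quadratic. The uniform spectrum is the analogue of Dorokhov's law for diffusive conductors [12]. The range of scales resembles that in proofs of quantum diffusion [13], and dispersion, concentration and self-consistency were combined for that problem in Ref. [14].

Section II introduces the model and states the result. In Sec. III we derive and solve the balance equation, and in Sec. IV we apply it to the entanglement spectrum and entropy. Section V discusses the no-click limit and Sec. VI concludes. The Appendixes contain the free-fermion identities and the proof of self-averaging.

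## II. Background

### A. The Ising Chain under Quantum Jumps

We fix $J,h>0$ and consider fermions on a ring of $L$ sites, with

$$
H=-\sum_x\Big[J\big(c_x^\dagger c_{x+1}+c_x^\dagger c_{x+1}^\dagger+\mathrm{h.c.}\big)+h(1-2n_x)\Big].
$$

As in Ref. [3], the jump operators are $\sqrt{2\gamma}\,n_x$. The state evolves with $H-i\gamma\sum_xn_x$, is projected by $n_x$ at rate $2\gamma\langle n_x\rangle$, and is kept normalized.

Let $\tau_\mu$ be Pauli matrices acting on $\Psi_x=(c_x,c_x^\dagger)^T$. The single-particle Hamiltonian is

$$
\mathcal H(k)=2(h-J\cos k)\tau_3+2J\sin k\,\tau_2=\omega(k)\,\mathbf e(k)\cdot\boldsymbol\tau,\qquad|\mathbf e|=1 .
$$

For a translation-invariant matrix $X$, let $X^\parallel(k)$ be its diagonal part in the eigenbasis of $\mathcal H(k)$. Thus $\tau_\mu^\parallel=e_\mu\,\mathbf e\cdot\boldsymbol\tau$, defined by continuity where $\omega=0$. Since $\mathcal H'\equiv\partial_k\mathcal H=2h\tau_2+\frac i2[\mathcal H,\tau_1]$, we have

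$$
\tau_1^\parallel=0,\qquad(\mathcal H')^\parallel=2h\tau_2^\parallel,\qquad
\kappa\equiv\int\frac{dk}{2\pi}e_2^2=\tfrac12\min(1,J^2/h^2).\tag{2}
$$

The on-site blocks of $\tau_2^\parallel$ and $\tau_3^\parallel$ are $\kappa\tau_2$ and $(1-\kappa)\tau_3$, up to $O(1/L)$. The velocity in Eq. (1) is $v=2h\sqrt{\kappa/(1-\kappa)}$.

### B. Steady State and Entanglement Entropy

The dynamics preserves Gaussian states, which we describe by $P_{ab}=\langle\Psi_b^\dagger\Psi_a\rangle$ and $\Gamma=2P-1$. For a pure state $\Gamma^2=1$. The matrix $\Gamma$ is odd under the particle-hole map $X\mapsto\tau_1X^T\tau_1$, and its on-site blocks are $\Gamma_{xx}=m_x\tau_3$. The jump rate at $x$ is $\gamma(1+m_x)$.

A *steady state* is any translation-invariant stationary distribution of the trajectory on pure Gaussian states. Averaging over long times and translations, from any pure Gaussian initial state, produces only such distributions. An overbar denotes the average over trajectories.

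The averaged density matrix $\bar\rho$ is a fixed point of the Lindblad equation, which decreases the purity unless $\bar\rho$ commutes with every $n_x$. So $\bar\rho$ commutes with all $n_x$, and hence with $H$. Since $H$ connects all configurations with the same parity of $N=\sum_xn_x$,

$$
\bar\rho=2^{-L}\big[1+\zeta(-1)^N\big],\quad|\zeta|\le1,\qquad\text{and so}\quad\overline\Gamma=0.\tag{3}
$$

Let $I$ be an interval of $\ell\le L/2$ sites. The singular values of the block $\Gamma_{II^c}$ come in $\ell$ equal pairs $\sigma_\nu=1/\cosh(\varepsilon_\nu/2)$, where the $\varepsilon_\nu\ge0$ are the entanglement energies. The von Neumann entropy is

$$
S=\sum_\nu s(\varepsilon_\nu),\qquad s(\varepsilon)=\ln(1+e^{-\varepsilon})+\frac{\varepsilon}{1+e^{\varepsilon}} .
$$

### C. Main Result

**Theorem.** *There is $a>0$ such that the following holds as $\gamma\to0$ and $\gamma\ell\to\infty$, uniformly in $L\ge2\ell$ and in the steady state.*

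*(a) If $\ell\le\gamma^{-1-a}$, the mean number of entanglement energies in a fixed range $[\varepsilon,\varepsilon']$ is*

$$
(1+o(1))\,(\varepsilon'-\varepsilon)\,\frac{v}{\pi\gamma}\ln(\gamma\ell).
$$

*(b) For the same $\ell$,*

$$
\overline{\Big|S-\frac{\pi v}{6\gamma}\ln(\gamma\ell)\Big|}=o\big(\gamma^{-1}\ln\gamma\ell\big).
$$

*(c) For all larger $\ell$, one has $\overline S\ge(1-o(1))\,\dfrac{\pi va}{6\gamma}\ln\dfrac1\gamma$.*

## III. Exact Balance of Entanglement Gain and Loss

### A. Rate Equation for the Generating Function

For a real function $f_x$, viewed as a diagonal matrix, define

$$
F(f)=\ln\det\big[1+(e^{2f}-1)P\big]-\operatorname{tr}f,\qquad
G=2e^fP\big[1+(e^{2f}-1)P\big]^{-1}e^f-1.\tag{4}
$$

The matrix $G$ is a tilted version of $\Gamma$, and $\partial F/\partial f_x=\operatorname{tr}G_{xx}$. The identities in this subsection are derived in Appendix A. For pure states,

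$$
F=\tfrac14\operatorname{tr}\ln(1+Y^\dagger Y),\qquad Y_{xy}=\sinh(f_x-f_y)\,\Gamma_{xy}.\tag{5}
$$

In particular $F(\lambda1_I)=\sum_\nu\ln(1+\sigma_\nu^2\sinh^2\lambda)$ encodes the entanglement spectrum.

Set $(\mathcal H_f)_{xy}=\cosh(f_x-f_y)\mathcal H_{xy}$ and $\mathcal J_{xy}=-i\sinh(f_x-f_y)\mathcal H_{xy}$, and let $\Pi_x$ project on site $x$. The evolution between jumps and the change at a jump are

$$
\begin{aligned}
\dot G&=-i[\mathcal H_f,G]+(\mathcal J-\gamma\tau_3)-G(\mathcal J-\gamma\tau_3)G,\\
\Delta_xG&=2\tau_3\Pi_x-(G+\tau_3)(G_{xx}+\tau_3)^{-1}\Pi_x(G+\tau_3).
\end{aligned}\tag{6}
$$

At $f=0$ these are the equations for $\Gamma$. The generating function obeys

$$
\frac{d\overline F}{dt}=\overline{\operatorname{tr}\mathcal JG}+\gamma\sum_x\overline{\Big[(1+m_x)\ln\frac{-\det(G_{xx}+\tau_3)}{(1+m_x)^2}-\operatorname{tr}\tau_3(G_{xx}-\Gamma_{xx})\Big]}.\tag{7}
$$

The first term is the gain due to the Hamiltonian. The sum is the loss due to the jumps and the back-action between them. It involves only on-site blocks, so the equation closes if these blocks stop fluctuating.

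### B. Self-Averaging

We use slowly varying profiles

$$
f_x=\varphi(qx),\qquad R=\gamma/q\ge1,
$$

where $\varphi$ is smooth and $2\pi$-periodic and $q$ is a positive multiple of $2\pi/L$. The ratio $R$ measures the wavelength in mean free paths.

The positive constants $C,c$ depend only on $J,h$. The letter $K$ denotes a constant of the form $C\exp(C\|\varphi\|_{C^{20}})$. All three may change from line to line. We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms, and set

$$
\mathcal T[X]=\frac1{2L}\overline{\operatorname{tr}X},\qquad|X|^2=\mathcal T[X^\dagger X].
$$

For matrices or numbers, $X\approx X'$ means $|X-X'|\le K\gamma^c$. The operation $\mathsf D$ keeps only the on-site blocks of a matrix.

A deterministic matrix $A$ is *slow* if $\|A\|\le K$ and $\|[\mathcal H,A]\|\le K\gamma$. Examples are $\tau_\mu^\parallel$ and functions $\psi(qx)$ with $\|\psi\|_{C^1}\le K$. A *word* is a product of a bounded number of factors, each equal to $\Gamma$, $G$ or a slow matrix.

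**Lemma 1.** *In a steady state, every word $W$ satisfies*

*(i) $\mathsf DW\approx\overline{\mathsf DW}$;*

*(ii) $\mathcal T[XW]\approx\mathcal T[X^\parallel W]$ for $X=\tau_\mu$ and $X=\mathcal H'$.*

The proof is in Appendix B. By Eq. (3), part (i) includes $\mathsf D\Gamma\approx0$.

We apply (i) to jump terms as follows. A jump changes $\Gamma$ and $G$ by matrices of rank at most four, so the contribution of each site is bounded by $K$. It is also a smooth function of on-site blocks when $|m_x|,\|G_{xx}\|\le1/2$. If $\|\overline{G_{xx}}\|\le1/4$, Chebyshev's inequality lets us replace all blocks by their means, with an error $K\gamma^c$ per site.

### C. Decay of Correlations

We first need a bound on the range of $\Gamma$. By purity, $\mathcal P(r)=\frac12\overline{\|\Gamma_{0r}\|_2^2}$ is an even probability distribution on the ring.

**Lemma 2.** *There is $a_0>0$ such that*

$$
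\sum_r\mathcal P(r)\min(1,r^2/d^2)\le\frac C{\gamma d}\qquad\text{for }d\le\gamma^{-1-a_0}.\tag{8}
$$

*For $\mu=2,3$ there are also numbers $\beta_\mu\in[-1,1]$ with*

$$
\overline{\mathsf D(\Gamma\tau_\mu^\parallel\Gamma)}\approx\beta_\mu\tau_\mu,\qquad2-\kappa+\beta_2\approx2\sqrt{1-\kappa}.\tag{9}
$$

*Proof.* By Eq. (6), the mean drift of $\Gamma$, jumps included, is $-i[\mathcal H,\Gamma]-2\gamma(\Gamma-\mathsf D\Gamma)$. At $m_x=0$ the jump is

$$
\Delta_x\Gamma=\tau_3\Pi_x-\Gamma\tau_3\Pi_x\Gamma-\Gamma\Pi_x-\Pi_x\Gamma .
$$

For slow $A$, write $A_0=\mathsf DA$ and $A_\Gamma=\overline{\mathsf D(\Gamma A\Gamma)}$. We evaluate $\operatorname{tr}(A\,\Delta_x\Gamma\,B\,\Delta_x\Gamma)$ with Lemma 1(i). Blocks linear in $\Gamma$ have zero mean, so for slow $A,B$,

$$
\begin{aligned}
\frac1\gamma\frac d{dt}\mathcal T[A\Gamma B\Gamma]\approx{}&\frac i\gamma\mathcal T\big[[\mathcal H,A]\Gamma B\Gamma+A\Gamma[\mathcal H,B]\Gamma\big]-4\mathcal T[A\Gamma B\Gamma]\\
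&+\mathcal T\big[A_0\tau_3B_0\tau_3+A_\Gamma\tau_3B_\Gamma\tau_3+A_0B_\Gamma+A_\Gamma B_0\big].
\end{aligned}\tag{10}
$$

The left side vanishes in a steady state.

The block in Eq. (9) is traceless because $\Gamma^2=1$. Its $\tau_1$ component is negligible by Lemma 1(ii). The particle-hole map, under which $\tau_2^\parallel$ is even and $\tau_3^\parallel$ is odd, forbids mixing of $\tau_2$ and $\tau_3$. This gives the first relation.

Taking $A=B=\tau_2^\parallel$ in Eq. (10) gives $4\beta_2+(\kappa-\beta_2)^2\approx0$, that is, $(2-\kappa+\beta_2)^2\approx4(1-\kappa)$. The bound $|\beta_2|\le1$ selects the positive root.

Next let $E=e^{iqx}$, and define

$$
\mathcal C(q)=\sum_r\mathcal P(r)(1-\cos qr),\qquad z=\mathcal T[\tau_2E^\dagger\Gamma E\Gamma].
$$

The same symmetry arguments give $E_\Gamma\approx E(1-\mathcal C+z\tau_2)$. Also $[\mathcal H,E]=qE\mathcal H'+O(q^2)$.

Take $A=\tau_2^\parallel E^\dagger$ and $B=E$. The identity component of $EA_\Gamma$ is $\approx z$. Call its $\tau_2$ component $\alpha$, so $|\alpha|\le1$. Equation (10) reads

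$$
z\,(2+\mathcal C+\alpha-\kappa)=O(R^{-1}+\gamma^c).
$$

The bracket has real part at least $1/2$, so $|z|\le C(R^{-1}+\gamma^c)$. Taking instead $A=E^\dagger$ and $B=E$, and using Eq. (2), we find

$$
\mathcal C^2-|z|^2=O(|z|/R+\gamma^c).
$$

Hence $\mathcal C(q)\le C(q/\gamma+\gamma^c)$.

Finally, the average of $1-\cos qr$ over the first $\lceil L/d\rceil$ positive momenta is at least $c\min(1,r^2/d^2)$. This proves Eq. (8) for $4\pi/\gamma\le d\le L$. For smaller $d$ it is trivial, and for larger $d$ it follows from $d=L$. ∎

From now on $R\le\gamma^{-a_0}$, with $a_0$ decreased when necessary. Equation (8) and Appendix A give

$$
\big|[\psi(qx),\Gamma]\big|\le C\|\psi\|_{C^1}R^{-1/2},\qquad|G-\Gamma|\le KR^{-1/2}.\tag{11}
$$

### D. Steady-State Balance

By translation invariance $\overline{G_{xx}}=g(qx)$, where $g(\theta)$ is the mean of $G_{00}$ for the profile $\varphi(\theta+qx)$. Differentiating Eq. (4) in $\theta$ shows that $\|g\|_{C^{20}}\le K$. We decompose

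$$
g=u+w_1\tau_1+w_2\tau_2+w_3\tau_3 .
$$

Below, $\int$ denotes the mean over $\theta\in[0,2\pi]$. It equals the mean over sites up to $O(Kq)$.

**Lemma 3.** *In a steady state,*

$$
\Big|R^2\!\int u^2-v^2\!\int\varphi'^{\,2}\Big|\le KR^{-3/20}.\tag{12}
$$

*Proof.* Put $j=2h\varphi'/R$ and $\eta=R^{-1}+\|g\|_{L^2}$. Equations (3) and (11) bound both $|\overline G|$ and $\eta$ by $KR^{-1/2}$. Sobolev interpolation between $L^2$ and $H^{20}$ bounds the $C^1$ norms of $g$ and $j$ by $\delta=K\eta^{9/10}$.

The claim is trivial for $R\le K$, so we may assume that $R$ exceeds any given constant of this type. In particular $\delta\le1/4$. In this proof, $\simeq$ means equality up to

$$
K\big(R^{-1/2}\delta^2+\delta^3+\gamma^c\big)\le K\eta^{23/10}.
$$

We have $\mathcal H_f=\mathcal H+O(K\gamma^2)$ and $\mathcal J/\gamma=R^{-1}\varphi'\mathcal H'+O(K\gamma)$. By Eq. (2) and Lemma 1(ii), $\mathcal J/\gamma$ can be replaced by $j\tau_2$ inside $\mathcal T$.

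Replacing blocks by their means turns the bracket in Eq. (7) into

$$
\ln\big[(1+w_3)^2+w_1^2+w_2^2-u^2\big]-2w_3 .
$$

Expanding it, the equality of gain and loss becomes

$$
2\int jw_2\simeq\int\big(u^2+w_3^2-w_1^2-w_2^2\big).\tag{13}
$$

It remains to find the $w_\mu$. Let $\|\psi\|_{C^1}\le C\delta$. Lemma 1(ii) gives $\int\psi w_1\simeq0$.

For $\mu=2,3$ we use stationarity of $\mathcal T[BG]$ with $B=\psi\tau_\mu^\parallel$. Write $\tilde g=\tau_3g\tau_3$, so that $(g+\tau_3)^{-1}=\tau_3-\tilde g+O(\delta^2)$. Equation (6) yields

$$
0\simeq\frac i\gamma\mathcal T\big[[\mathcal H,B]G\big]+\mathcal T\Big[B\big(j\tau_2-Gj\tau_2G-2G+(G+\tau_3)\tilde g(G+\tau_3)\big)\Big].
$$

The commutator term and the two terms containing $G\tilde g\tau_3$ and $\tau_3\tilde gG$ are bounded by $K\delta^2|\overline G|\simeq0$. Lemma 1(ii) gives $\mathcal T[BG]\simeq\int\psi w_\mu$.

For $X=j\tau_2$ or $X=\tilde g$, Eq. (11) lets us replace $G$ by $\Gamma$ in $\mathcal T[BGXG]$ and move $\psi$ next to $X$. Equation (9) then gives $\mathcal T[BGXG]\simeq\beta_\mu\mathcal T[\psi\tau_\mu X]$. Collecting terms,

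$$
\int\psi\big[(\kappa-\beta_2)j-(2-\kappa+\beta_2)w_2\big]\simeq0,\qquad(1+\kappa-\beta_3)\int\psi w_3\simeq0 .
$$

In each relation we choose $\psi$ equal to the function it multiplies. Since $1+\kappa-\beta_3\ge\kappa>0$, the three functions

$$
w_1,\qquad w_3,\qquad w_2-\big[(1-\kappa)^{-1/2}-1\big]j
$$

have $L^2$ norm at most $K\eta^{23/20}$. Equation (13) becomes

$$
\int u^2=\frac{\kappa}{1-\kappa}\int j^2+O(K\eta^{43/20}).
$$

It follows that $\eta^2\le KR^{-2}+K\eta^{43/20}$. The last term can be absorbed because $\eta\le KR^{-1/2}$. So $\eta\le K/R$, which gives Eq. (12). ∎

### E. Solution of the Balance Equation

Let $\mathcal F_R(\varphi)$ be $(R/2L)\overline F$, averaged over shifts of $\varphi$. Its gradient in $L^2$ is $Ru$. For large $R$, Eq. (12) is therefore the closed equation

$$
\int\Big(\frac{\delta\mathcal F}{\delta\varphi}\Big)^2=v^2\int\varphi'^{\,2}.\tag{14}
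$$

**Lemma 4.** *For smooth real $\varphi$ with Fourier coefficients $\hat\varphi_k$,*

$$
\mathcal F_R(\varphi)\to\frac v2\sum_{k\in\mathbb Z}|k|\,|\hat\varphi_k|^2\qquad\text{as }R\to\infty,\ R\le\gamma^{-a_0}.\tag{15}
$$

*Proof.* For real $f$ we have $Y^\dagger=-Y$. The formula $F=\frac14\operatorname{tr}\ln(1-Y^2)$ extends $F$ analytically to a complex neighborhood of each real profile, and there $|F|\le\|Y\|_2^2$. By Eq. (8), $\mathcal F_R$ is bounded on such $C^1$ neighborhoods, uniformly in $R$.

Expand $\mathcal F_R$ at zero into homogeneous terms of degree $n\ge2$. Shift invariance allows only monomials $\hat\varphi_{k_1}\cdots\hat\varphi_{k_n}$ with $\sum k_i=0$. At a trigonometric polynomial of degree $k_0$, the gradient of the $n$th term therefore has degree at most $nk_0$. By Cauchy's estimates, its norm grows at most exponentially in $n$.

Every sequence thus has a subsequence along which all coefficients converge, and the limit $\sum_n\mathcal F^{(n)}$ satisfies Eq. (14) order by order.

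At second order, Eq. (14) and $F\ge0$ identify $\mathcal F^{(2)}$ with the right side of Eq. (15). Suppose that $n\ge3$ is the next order with $\mathcal F^{(n)}\ne0$. Equation (14) then requires

$$
\sum_k|k|\,\hat\varphi_k\frac{\partial\mathcal F^{(n)}}{\partial\hat\varphi_k}=0 .
$$

This operator multiplies each monomial by $\sum_i|k_i|$, so only $\hat\varphi_0^{\,n}$ can occur. But $F$ does not depend on $\hat\varphi_0$. All higher terms therefore vanish.

Vitali's theorem now gives Eq. (15) for real trigonometric polynomials of any amplitude. To pass to smooth $\varphi$, set $\Lambda(X)=\overline{\operatorname{tr}\ln(1+X^\dagger X)}$. The function $\sqrt{\ln(1+\sigma^2)}$ is 1-Lipschitz. The vector of singular values is 1-Lipschitz in Hilbert–Schmidt norm, by Mirsky's inequality [15]. Hence

$$
\big|\sqrt{\Lambda(X)}-\sqrt{\Lambda(X')}\big|^2\le\overline{\|X-X'\|_2^2}.\tag{16}
$$

With Eqs. (5) and (8), this makes $\mathcal F_R$ equicontinuous in $C^1$, which completes the proof. ∎

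## IV. Applications

We now pass from smooth profiles to a sharp interval and prove the Theorem. We take $a\le a_0/3$.

### A. Entanglement Spectrum

Fix $\lambda>0$, on which constants may depend in this subsection, and a large integer $M$. Let $X_d$ be the block of $\Gamma\sinh\lambda$ with rows in $[-Md,-d)$ and columns in $[d,Md)$. We first evaluate $\Lambda(X_d)$ for $\gamma d\to\infty$ and $8Md\le\ell$.

Choose a wavelength $2\pi/q\in[8Md,16Md]$. Let $\varphi$ be a square wave of height $\lambda$, smoothed within an angle $1/(4M)$ of each step. Then

$$
\sum_k|k||\hat\varphi_k|^2=\frac{\lambda^2}{\pi^2}\ln M+O(1).
$$

Each of the $qL/\pi$ steps contributes to $Y$ a translate of $X_d$ and its adjoint, up to signs. These blocks have disjoint rows and disjoint columns.

For the remaining entries at separation $r$, the sum of $\sinh^2(f_x-f_{x+r})$ per step is at most $Cd\min(1,r^2/d^2)$ if $|r|\le Md$, and at most $CMd$ otherwise. By Eq. (8), the mean squared Hilbert–Schmidt norm of these entries is at most $C/\gamma$ per step. Equations (5), (15) and (16) give

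$$
\gamma\Lambda(X_d)=\frac{2v\lambda^2}{\pi}\ln M+O(\sqrt{\ln M})+o(1).\tag{17}
$$

Now let $d_i=M^i\lceil\gamma^{-1}\ln\gamma\ell\rceil$, and let $n$ be maximal with $d_n\le\ell/8$. Then $n\sim\ln\gamma\ell/\ln M$. At each end of $I$, the matrix $\Gamma_{II^c}\sinh\lambda$ contains disjoint copies of $X_{d_0},\dots,X_{d_{n-1}}$ or their adjoints.

It has at most $2\min(r,\ell)$ site pairs at distance $r$. For $d_i\le r<d_{i+1}$, at most $Cd_i$ of them lie outside these copies. By Eq. (8), the remainder has mean squared norm at most

$$
C\gamma^{-1}(n+\ln M+\ln\ln\gamma\ell).
$$

We apply Eqs. (16) and (17), let $\gamma\ell\to\infty$, and then let $M\to\infty$. The result is

$$
\frac{\gamma}{\ln\gamma\ell}\,\overline{\sum_\nu\ln(1+\sigma_\nu^2\sinh^2\lambda)}\;\longrightarrow\;\frac{2v\lambda^2}{\pi}=\frac v\pi\int_0^\infty\!\ln\Big(1+\frac{\sinh^2\lambda}{\cosh^2(\varepsilon/2)}\Big)d\varepsilon.\tag{18}
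$$

The last equality follows from $\cosh^2\xi+\sinh^2\lambda=\cosh(\xi+\lambda)\cosh(\xi-\lambda)$.

The measures $(\gamma/\ln\gamma\ell)\overline{\sum_\nu\sigma_\nu^2\delta_{\sigma_\nu}}$ on $[0,1]$ have bounded mass. For any limit point, expanding Eq. (18) in $\sinh^2\lambda$ fixes all moments of $\sigma^2$. The limit is therefore unique, and it corresponds to the uniform density $v/\pi$ in $\varepsilon$. This proves part (a).

### B. Von Neumann Entropy

Since $\int_0^\infty s(\varepsilon)\,d\varepsilon=\pi^2/6$, part (a) gives Eq. (1) on average, provided that weakly entangled modes are negligible. To control them, define for a block $X$ of $\Gamma$

$$
\Omega(X)=\overline{\sum_\sigma\sigma^2(3-\ln\sigma)^2},
$$

where the sum runs over singular values.

The summand is concave in $\sigma^2$ and vanishes at zero. By Rotfel'd's inequality [15], $\Omega$ is subadditive when the rows or the columns are split. The summand is also convex and increasing in $\sigma$. By the pinching inequality [15], $\Omega(X)$ is at least the sum of $\Omega$ over sub-blocks with disjoint rows and disjoint columns.

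Consider two intervals $I_1,I_2$ of length at most $d/4$, whose centers are at distance $d\le\gamma^{-1-a_0}$. We claim that

$$
\Omega(\Gamma_{I_1I_2})\le C/\gamma.\tag{19}
$$

For bounded $\gamma d$ this follows from the rank. Otherwise choose $2\pi/q\in[2d,4d]$, and let $\tilde X$ be the block between the $qL/2\pi$ periodic translates of $I_1$ and those of $I_2$. For a suitable $x_0$, the profile $f=\lambda\sin q(x-x_0)$ is at least $\lambda/2$ on the rows of $\tilde X$ and at most $-\lambda/2$ on its columns.

For this profile $K=Ce^{C\lambda}$. Integrating $\partial_\lambda\overline F$ with Eq. (12) gives

$$
\overline F\le C(1+\lambda^2)L/R\qquad\text{for }0\le\lambda\le c\ln R .
$$

The singular values of $e^f\tilde Xe^{-f}$ are at least $e^\lambda$ times those of $\tilde X$. This matrix differs from a block of $2Y$ by $e^{-f}\tilde Xe^f$, whose mean squared norm is at most $CL/R$ by Eq. (8). Equation (16) then shows that the singular values of $\tilde X$ obey

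$$
\overline{\sum_\sigma\min(\sigma^2,e^{-2\lambda})}\le C(1+\lambda^2)e^{-2\lambda}L/R .
$$

Summing over integers $\lambda\le\lambda_1=\lfloor c\ln R\rfloor$ bounds the contribution of $\sigma>e^{-\lambda_1}$ to $\Omega(\tilde X)$ by $CL/R$. The inequality at $\lambda_1$ does the same for $1/R<\sigma\le e^{-\lambda_1}$. The remaining values contribute at most $2LR^{-2}(3+\ln R)^2$. So $\Omega(\tilde X)\le CL/R$, and dividing by the number of translates proves Eq. (19).

Now split $I^c$ into two halves, each adjacent to one end of $I$. Cut each of the two resulting blocks into three kinds of pieces:

- The corner of size $1/\gamma$ contributes $C/\gamma$, by its rank.
- There are $O(\ln\gamma\ell)$ dyadic shells around the corner, up to distance $\gamma\ell^2$. Each splits into a bounded number of blocks covered by Eq. (19).
- The more distant columns have at most $2\ell$ singular values, with $\overline{\sum\sigma^2}\le C\ell/(\gamma\ell)^2$ by Eq. (8). By concavity they contribute at most $C/\gamma$.

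Thus $\Omega(\Gamma_{II^c})\le C\gamma^{-1}\ln\gamma\ell$. Since $s\le C\sigma^2(3-\ln\sigma)$, the modes with $\sigma<\sigma_0$ carry a mean entropy of at most $C\gamma^{-1}\ln\gamma\ell/|\ln\sigma_0|$. Letting $\sigma_0\to0$ proves Eq. (1) for $\overline S$.

### C. Single Trajectories and Longer Intervals

By Eq. (B2), $F(\lambda1_I)$ deviates from its mean by $o(1/\gamma)$ if $a$ is small enough. Equation (18) and the convergence of the spectrum therefore also hold in probability. With the bound on weakly entangled modes, so does Eq. (1). Since $S\ge0$ and its mean converges, part (b) follows.

Strong subadditivity and translation invariance make $\overline S(\ell)$ concave. Purity gives $\overline S(\ell)=\overline S(L-\ell)$. Hence $\overline S$ is nondecreasing up to $L/2$, and part (c) follows from (b) at $\ell=\lfloor\gamma^{-1-a}\rfloor$. ∎

## V. Discussion and Implications for the No-Click Limit

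In the no-click steady state, the coefficient of $\ln\ell$ tends to $1/3$ as $\gamma\to0$ for $h<J$, and it vanishes for $h>J$ [4]. With jumps the coefficient is $\pi v/6\gamma$, which diverges on both sides of $h=J$. The picture of a weakly renormalized no-click dynamics [3] therefore cannot describe the size of the entanglement at small $\gamma$.

Within the range of the Theorem, the logarithm at large field has the same origin as the one at small field. The critical field is still visible. The velocity $v$ rises linearly to $2J$ at $h=J$, and then decreases toward $\sqrt2J$. This cusp occurs although the averaged state is at infinite temperature for every $h$.

One can write $v=v_{\rm rms}/\sqrt{1-\kappa}$, where $v_{\rm rms}=\sqrt2\min(h,J)$ is the root-mean-square group velocity. The extra factor arises because the velocity overlaps with the on-site matrix $\tau_2$, on which the jumps act. It equals $\sqrt2$ throughout $h\le J$, so it cannot be neglected at weak monitoring. It tends to one as $h\to\infty$, where Eq. (1) agrees with the leading replica prediction for the half-filled hopping chain under projective measurements at rate $\gamma$ [7].

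The exponent $a$ is small and we have not optimized it. The Theorem neither proves nor excludes the predicted $\ln^2\ell$ growth, which would dominate only at exponentially larger lengths. It is asymptotic in $\ln\gamma\ell$ and concerns an interval with two ends on a ring, so it should not be read as a fit to the open chains of 128 sites in Ref. [3].

## VI. Conclusions

We have derived the balance of entanglement gain and loss from the microscopic QJ dynamics of the Ising chain. At weak monitoring it closes for the generating function of the entanglement spectrum, and its solution fixes the spectrum and the entropy to leading order. This gives a limit in which the balance proposed in Ref. [3] has an exact counterpart.

The only obstacle to longer intervals in our argument is the error $\gamma^c$ in Lemma 1. An estimate that improves with the length scale would be the natural next step toward the stability of the weak-monitoring phase.

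## Appendix A: Free-Fermion Identities

A pure Gaussian state is specified by the range $V$ of $P$, and the operator $\exp(\frac12\Psi^\dagger Q\Psi)$ maps $V$ to $e^QV$ [16]. The no-click generator is $Q=-i\mathcal H-\gamma\tau_3$. A jump is the limit of $e^{\vartheta\tau_3\Pi_x}$ as $\vartheta\to\infty$.

Set $P^f=(1+G)/2$. For a pure state it is the projector on $e^fV$. If the columns of $U$ span $V$, then

$$
F=\ln\det(U^\dagger e^{2f}U)-\ln\det(U^\dagger U)-\operatorname{tr}f .
$$

**Evolution.** Between jumps, $e^fU$ evolves with $e^fQe^{-f}=-i\mathcal H_f+\mathcal J-\gamma\tau_3$. Differentiating the projector and the determinants gives the continuous parts of Eqs. (6) and (7).

A jump commutes with $e^f$. Apply Eq. (4) with $P^f$ in place of $P$ and $\vartheta\tau_3\Pi_x$ in place of $f$, and use $(e^{2\vartheta\tau_3}-1)^{-1}\to(\tau_3-1)/2$. The Woodbury identity gives $\Delta_xG$. The tilted determinant is multiplied, to leading order, by $-\frac14e^{2\vartheta}\det(G_{xx}+\tau_3)$. Dividing by the same factor at $f=0$ gives the logarithm in Eq. (7).

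A mixed Gaussian state is the restriction of a pure one on two rings. The equations for $\Gamma$ close on the first ring, so they hold for mixed states as well.

**Equation (5).** Let $Z=e^f\Gamma e^{-f}$, so that $Z^2=1$ and $Y=(Z-Z^\dagger)/2$. Then $1+Y^\dagger Y=(1+Z^\dagger Z)^2/(4Z^\dagger Z)$ and $\det Z^\dagger Z=1$. Therefore

$$
\tfrac14\operatorname{tr}\ln(1+Y^\dagger Y)=\tfrac12\ln\det\frac{e^{2f}+\Gamma e^{2f}\Gamma}2-\operatorname{tr}f .
$$

The determinant factorizes over $V$ and $V^\perp$. The two factors are equal by particle-hole symmetry, which proves Eq. (5).

**Continuity.** For $0<P<1$ and any Hermitian $f$, we have $P^f=[1+e^{-f}(P^{-1}-1)e^{-f}]^{-1}$. Hence $0\le P^f\le1$ whenever $0\le P\le1$. The inverse in Eq. (4) equals $1-(e^{2f}-1)e^{-f}P^fe^{-f}$, and so has norm at most $K$.

It follows that every word is $K$-Lipschitz in $\Gamma$ in all three matrix norms, and that $F$ is $K$-Lipschitz in trace norm.

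For pure states,

$$
(1-P^f)P=(1-P^f)e^f(1-P)e^{-f}P,\qquad P^f(1-P)=P^fe^{-f}Pe^f(1-P).
$$

These imply $\|G-\Gamma\|_2\le K\|[f,\Gamma]\|_2$, as used in Eq. (11).

## Appendix B: Proof of Self-Averaging

Dispersion removes the short-wavelength fluctuations of on-site blocks. Concentration removes the long-wavelength ones, once the initial state has been forgotten.

Write $\mathcal U_tX=e^{-i\mathcal Ht}Xe^{i\mathcal Ht}$ and $t_1=\gamma^{-2/3}$. Let $\mathsf A$ be the moving average of on-site blocks over $b=\lceil\gamma^{-1/3}\rceil$ sites. Besides the steady state, we use the conditional state $\Gamma^\circ(t)$ started from the maximally mixed state. It satisfies Eq. (3) with $\zeta=0$, and the estimates in the first three steps apply to both processes.

### 1. Short Times

The back-action term in Eq. (6) has trace norm at most $C\gamma L$. Each jump changes $\Gamma$ by at most $8$ in trace norm, and the total jump rate is at most $2\gamma L$. Slow matrices change by at most $K\gamma t'$ under $\mathcal U_{t'}$. The Lipschitz bounds give

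$$
|W(t+t')-\mathcal U_{t'}W(t)|^2\le K\gamma t'\qquad(0\le t'\le t_1).\tag{B1}
$$

In a steady state we may therefore replace $X$ in $\mathcal T[XW]$ by the average of $\mathcal U_{-t'}X$ over $[0,t_1]$. The squared $|\cdot|$-distance of this average from $X^\parallel$ is at most

$$
\frac CL\sum_k\min\big(1,(t_1\omega(k))^{-2}\big)\le C/t_1 .
$$

This proves Lemma 1(ii).

### 2. Dispersion

On block-diagonal matrices $e^{ipx}X_0$ with $|p|\le\pi$, the map $\mathsf D\,\mathcal U_t$ acts as

$$
X_0\mapsto\frac1L\sum_ke^{-i\mathcal H(k+p)t}X_0\,e^{i\mathcal H(k)t}.
$$

For $|t|\le t_1\ll L$, analyticity lets us replace the sum by an integral, with error $Ce^{C|t|-L}$. The phases are $\pm t[\omega(k+p)\pm\omega(k)]$.

The functions $[\omega(k+p)-\omega(k)]/p$ and $\omega(k+p)+\omega(k)$ form compact analytic families, and no member is constant. For the first family, this is because $\omega$ has a unique minimum. A constant member of the second would require $p=\pi$, and then its values at $k=0$ and $k=\pi/2$ differ. At $h=J$ the same conclusions hold with the analytic branch $\omega=4J\sin(k/2)$.

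By compactness, some derivative of bounded order is bounded away from zero near each point. Van der Corput's lemma [17] then bounds the map by $C|pt|^{-c}$.

The symbol of $1-\mathsf A$ is at most $\min(2,b|p|)$. Set $\mathsf E=(1-\mathsf A)\mathsf D$. Then $\|\mathsf E\,\mathcal U_t\mathsf E^\dagger\|\le C(b/|t|)^c$, and the Schur test for the kernel $\mathsf E\,\mathcal U_{t-t'}\mathsf E^\dagger$ gives

$$
\frac1{t_1}\int_0^{t_1}\|\mathsf E\,\mathcal U_tX\|_2^2\,dt\le C(b/t_1)^c\|X\|_2^2
$$

for every matrix $X$. With Eq. (B1), we get $\mathsf DW\approx\mathsf{AD}W$ in mean square over any time window of length $t_1$.

### 3. Jump Rates

The mean of $m_x$ over $b$ sites is the quantum expectation of $b^{-1}\sum(2n_x-1)$. By Jensen's inequality and Eq. (3), its mean square is at most $2/b$. Step 2 then gives $\overline{m_x^2}\le C\gamma^c$ on time average.

### 4. Concentration

Let $T=\gamma^{-1-c_1}$, with $c_1>0$ small compared with the exponents found so far. Construct the jumps of $\Gamma^\circ$ by thinning a Poisson process of rate $2\gamma$ per site. Using the same thinning variables, construct a Poisson record of rate $\gamma$. Let $\Gamma^{\rm P}(t)$ be the state obtained by applying this second record to the maximally mixed state.

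This state is almost surely well defined, as is the state for any sub-record. Indeed, the Kraus operator is analytic in the waiting times, and it is a nonzero product of the $n_x$ when they vanish.

Inserting one jump into a record changes the final $\Gamma$ by rank at most four. To see this, purify the state. Just after the insertion, the two subspaces $V$ share a subspace of codimension two. The later evolution consists of invertible linear maps and their limits, which preserve this property.

The two records differ in $\gamma\int_0^T\sum_x\overline{|m_x|}\,dt$ jumps on average. By Step 3, $\Gamma^\circ(t)\approx\Gamma^{\rm P}(t)$ for $t\le T$.

The Poincaré inequality for Poisson processes [18] bounds the variance of a functional by its mean squared change under insertion of a point, integrated against the intensity. An insertion changes $W$ by a matrix $X$ with $\|X\|_1\le K$, and

$$
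\|\mathsf{AD}X\|_2^2\le\|\mathsf{AD}X\|\,\|\mathsf{AD}X\|_1\le\|X\|_1^2/b .
$$

The total intensity is $\gamma TL$. So the squared $|\cdot|$-distance of $\mathsf{AD}W(\Gamma^{\rm P})$ from its mean is at most $K\gamma T/b$.

Thus $\mathsf{AD}W(\Gamma^\circ(t))$ is within $K\gamma^c$ of a deterministic matrix for every $t\le T$. With Step 2, property (i) holds for $\Gamma^\circ$ on average over $[0,T]$. So does Eq. (10), whose derivation used only (i) and $\overline\Gamma=0$.

### 5. Purification

This step parallels the purification estimate of Ref. [19]. Let $\varrho(t)=\mathcal T[1-(\Gamma^\circ)^2]$. The mean on-site block of $(\Gamma^\circ)^2$ equals $1-\varrho$. Particle-hole symmetry removes its $\tau_3$ component, and the reflection symmetry $c_x\to ic_{-x}$ removes its $\tau_1$ and $\tau_2$ components.

With $A=B=1$, the right side of Eq. (10) equals $\varrho^2$. Hence

$$
\frac1T\int_0^T\varrho^2dt\approx\frac{\varrho(0)-\varrho(T)}{\gamma T}\le\gamma^{c_1},
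$$

and $\varrho(t_0)\approx0$ at some time $t_0\le T$.

### 6. Return to the Steady State

Mix the steady state, with equal weights, with an ensemble of occupation eigenstates whose average is Eq. (3) with $\zeta\to-\zeta$. The mixture averages to the maximally mixed state. So $\Gamma^\circ(t_0)$ is the conditional mean of the pure-state matrix $\Gamma(t_0)$ given the record. Since $\Gamma^2=1$,

$$
|\Gamma(t_0)-\Gamma^\circ(t_0)|^2=\varrho(t_0).
$$

Restricting to the steady half of the mixture increases averages of nonnegative quantities by at most a factor two. In the steady state, $\mathsf{AD}W$ is therefore within $K\gamma^c$ of a deterministic matrix. By Step 2 and stationarity, so is $\mathsf DW$. This proves Lemma 1(i). ∎

The same coupling controls $F(\lambda1_I)$, which is a Lipschitz function of $\Gamma_{II}$ in trace norm. By translation invariance, replacing $\Gamma$ with $\Gamma^{\rm P}$ changes it by at most $C_\lambda\ell\gamma^c$ on average.

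If $X$ is the change of $\Gamma^{\rm P}$ under an insertion, the sum of $\|X_{II}\|_1^2$ over all translates of $I$ is at most $C\ell$. The Poincaré inequality then bounds the variance by $C_\lambda\gamma T\ell$. Altogether,

$$
\overline{\big|F(\lambda1_I)-\overline{F(\lambda1_I)}\big|}\le C_\lambda\big(\ell\gamma^c+\sqrt{\ell\gamma^{-c_1}}\big).\tag{B2}
$$
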